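# $L_2$-variation and Euler approximation of Lévy driven forward–backward SDEs with measurable terminal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study BSDEs whose forward process solves a Lévy driven SDE with Lipschitz coefficients and whose terminal condition is a bounded Borel function of finitely many values of that process. The non-degeneracy assumption covers elliptic jump diffusions and stable-like noises of index $\alpha>1/2$. For Lipschitz generators we determine, up to constants, the smallest $L_2$-variation attainable with $n$ time steps. We also show that the fully discrete Euler scheme computes $Y_0$ with error $O(n^{-1/2})$ without any smoothness of the terminal condition. For quadratic-exponential generators, a Dini condition gives the rate $1/2$ for the variation. For $\alpha<1/2$, even fractional smoothness does not give this rate. The proofs rest on rearranging the noise in time.

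## 1. Introduction

This paper asks how well the solution $(Y,Z)$ of a BSDE can be discretized in time when the forward process $X$ solves an SDE with jumps and the terminal condition $\xi$ is irregular.

For a deterministic net $\tau=\{0=t_0<\dots<t_n=T\}$, the relevant quantity is the $L_2$-variation
$$
\operatorname{var}(\tau)=\max_i\sup_{t_{i-1}<s\le t_i}\|Y_s-Y_{t_{i-1}}\|+\Big(\sum_i\int_{t_{i-1}}^{t_i}\|Z_r-\hat Z_{(t_{i-1},t_i]}\|^2dr\Big)^{1/2}.
$$
Here $\hat Z_{(s,t]}$ is the best $\mathcal F_s$-measurable approximation of $Z$ on $(s,t]$. Let $\operatorname{var}_n$ be the infimum over all nets with at most $n$ intervals.

In the Brownian case with $\xi=g(X_T)$ and Lipschitz $g$, the rate $n^{-1/2}$ goes back to Zhang [22]; see also [4]. Gobet and Makhlouf [13] replaced the Lipschitz condition by the fractional smoothness $\|\xi-\mathbb E_t\xi\|^2\le c(T-t)^\theta$, for elliptic diffusions with twice differentiable coefficients. Geiss, Geiss and Gobet [9] allowed several monitoring dates. For one-dimensional diffusions and zero generator, Seppälä [18] characterized the rate $n^{-1/2}$ by the integrability of a second derivative. For quadratic generators, rates are known for Lipschitz or Hölder continuous $g$ [6, 15, 17, 21].

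With jumps, Bouchard and Elie [3] treated Lipschitz $g$ and finite Lévy measures, and Aazizi [1] treated infinite activity. Irregular payoffs of Lévy processes, with zero generator, are studied in [5, 10]. Geiss and Steinicke [11] considered Lipschitz generators and fractionally smooth terminal conditions when $X$ is the Lévy process itself. They named two problems for further research: forward processes given by Lévy driven SDEs, and quadratic generators.

We address both problems for non-degenerate SDEs with bounded Lipschitz coefficients and bounded Borel $g$. For $\xi=g(X_T)$ the results read as follows.

1. **The exact order of the variation (Theorem 5.1).** Put $s_j=T(1-2^{-j})$ and $a_j=\|\mathbb E_{s_{j+1}}\xi-\mathbb E_{s_j}\xi\|$, and let $a_1^*\ge a_2^*\ge\dots$ be the decreasing rearrangement. For every Lipschitz generator,
$$
\operatorname{var}_n+n^{-1/2}\asymp n^{-1/2}\Big(1+\sum_{i\le n}a_i^*\Big)+\Big(\sum_{i>n}(a_i^*)^2\Big)^{1/2}.
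$$
In particular, the rate $1/2$ holds if and only if $\sum_ja_j<\infty$.
2. **No smoothness is needed to compute $Y_0$ (Theorem 6.1).** On one explicit sequence of nets, the Euler scheme for the forward and the backward equation has error $O(n^{-1/2})$, uniformly over all Borel $g$ with $|g|\le1$.
3. **Quadratic-exponential generators (Theorem 7.1).** The variation has rate $1/2$ if $\sum_j\|\xi-\mathbb E_{s_j}\xi\|<\infty$. This includes indicators of convex sets.
4. **The index $1/2$ is a threshold (Theorem 8.2).** For stable-like noise of index $\alpha<1/2$, the rate $1/2$ can fail for Hölder continuous $g$ and zero generator.

To our knowledge, the first three results are new at this level of generality even for diffusions.

The method of [11] uses that the Malliavin derivative of $\xi$ is piecewise constant in time. This fails for SDEs. We use instead that interchanging the noise on adjacent intervals of lengths $h$ and $\ell$ changes $X$ only by a term whose $p$-th moment is $O(h\ell)$. A dyadic chaining argument turns this into two-sided estimates. Three other ideas are borrowed: resampling the noise on an interval [9, 11, 12], freezing coefficients to obtain regularity of laws [7], and the classical passage from a modulus of continuity to a gradient bound under quadratic growth [16].

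Section 2 describes the setting. Sections 3 and 4 provide the regularity in space and the rearrangement estimates. The three positive results are proved in Sections 5–7. Section 8 contains sufficient conditions on $\xi$ and the counterexample.

## 2. Setting

Let $W$ be a $q$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure on $(0,T]\times E$, $E=\mathbb R^{q'}\setminus\{0\}$, with $\sigma$-finite intensity $dt\,\nu(de)$. Either may be absent. We call $(W,N)$ the *noise* and work on its canonical space with the augmented natural filtration. We write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$.

Let $\mathcal H=\mathbb R^q\oplus L_2(\nu)$, with norm $|\cdot|$. The symbol $\|\cdot\|$ denotes the $L_2(\mathbb P)$-norm, also for $\mathcal H$-valued variables. For $z=(z^0,z^1)$ and $\Theta=(b,\sigma,c)$ put
$$
\int z\,dM=\int z^0dW+\iint z^1d\tilde N,\qquad \int\Theta\,dL=\int b\,dr+\int\sigma\,dW+\iint c\,d\tilde N .
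$$
For a constant integrand we write $\Theta L(s,t]$. We consider
$$
X_t=x_0+\int_0^t\Theta(r,X_{r-})\,dL_r\in\mathbb R^d,\tag{2.1}
$$
$$
Y_t=\xi+\int_t^Tf(r,X_r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dM_r,\tag{2.2}
$$
and abbreviate $f_r=f(r,X_r,Y_r,Z_r)$. Fix $K\ge1$ and $p\in[1,2]$, and put $\beta=p/2$.

**$(A_X)$** If $p<2$, then $\sigma=0$. With $|\Theta|_p=|b|+|\sigma|+\|c\|_{L_p(\nu)}$,
$$
|\Theta(t,x)|_p\le K,\qquad |\Theta(t,x)-\Theta(s,y)|_p\le K(|x-y|+|t-s|^{1/p}).
$$

**$(A_\alpha)$** For some $\alpha>p/2$ and all $t,x,\zeta$,
$$
\Psi(t,x,\zeta):=\tfrac12|\sigma(t,x)^\top\zeta|^2+\int_E\big(1-\cos(\zeta\cdot c(t,x,e))\big)\nu(de)\ge K^{-1}|\zeta|^\alpha-K .
$$

**$(A_\xi)$** $\xi=g(X_{r_1},\dots,X_{r_m})$, where $0=r_0<\dots<r_m=T$ and $g$ is Borel with $|g|\le K$.

**$(A_f)$** The function $f:[0,T]\times\mathbb R^d\times\mathbb R\times\mathcal H\to\mathbb R$ is Borel, $|f(t,x,0,0)|\le K$, and
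$$
|f(t,x,y,z)-f(t,x',y',z')|\le K(|x-x'|^\beta+|y-y'|+|z-z'|).
$$

These assumptions are in force unless stated otherwise. Since $\Psi\le C(1+|\zeta|^p)$, they imply $\alpha\le p$. Constants $C$ depend only on $K,p,\alpha,d$ and the dates, unless indicated otherwise.

Two examples show the scope.

- If $\sigma\sigma^\top$ is uniformly elliptic, take $p=\alpha=2$. No lower bound on the jumps is needed.
- Let $dX=b\,dt+A(t,X_-)\,dS$, where $b$ and $A$ are bounded and Lipschitz and $A$ is uniformly invertible. Let $S$ be a non-degenerate truncated or exponentially tempered stable process of index $\alpha\in(1/2,2)$. Its Lévy measure may be singular. Take any $p\in[1,2]$ with $\alpha<p<2\alpha$.

Let $X^{t,x}$ denote the solution of (2.1) started at $(t,x)$.

**Lemma 2.1.** *For $0\le t<t+h\le T$,*
$$
\mathbb E|X^{t,x}_{t+h}-x|^p\le Ch,\qquad \mathbb E|X^{t,x}_{t+h}-X^{t,y}_{t+h}-(x-y)|^p\le Ch|x-y|^p,\tag{2.3}
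$$
$$
\mathbb E|X^{t,y}_{t+h}-y-\Theta(t,x)L(t,t+h]|^p\le Ch\,(h+|x-y|^p).\tag{2.4}
$$

*Proof.* The Burkholder–Davis–Gundy inequality and the subadditivity of $s\mapsto s^{p/2}$ give $\mathbb E|\int\Theta\,dL|^p\le C\int\mathbb E|\Theta|_p^p\,dr$. Picard iteration then gives well-posedness, and Gronwall's lemma gives the estimates. ∎

Equation (2.2) has a unique square integrable solution [2, 20]. We use the usual a priori estimate in the following form.

**Lemma 2.2.** *Let $(y,z)$ be a square integrable solution of $y_r=y_t+\int_r^tF\,dr'-\int_r^tz\,dM$ on $[s,t]$. Assume $|F_r|\le\varphi_r+C|y_r|+C(t-s)^{-1/2}|z_r|$, and put $\Phi=\int_s^t\|\varphi_r\|dr$. Then, for every $\mathcal F_s$-measurable $\eta\in L_2$,*
$$
\sup_r\|y_r\|^2+\int_s^t\|z_r\|^2dr\le C(\|y_t\|^2+\Phi^2),\tag{2.5}
$$
$$
\int_s^t\|z_r\|^2dr\le C\big(\|y_t-\eta\|^2+(t-s)^2\|\eta\|^2+\Phi^2\big).\tag{2.6}
$$

*Proof.* The first estimate follows from Itô's formula for $y^2$ and Gronwall's lemma, as in [2]. The second is the first applied to $y-\eta$. ∎

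For $I=(s,t]$ put
$$
\hat Z_I=|I|^{-1}\mathbb E_s\int_IZ_r\,dr,\qquad \mathcal E(I)=\int_I\|Z_r-\hat Z_I\|^2dr .
$$
Let $\mathcal E(\tau)$ be the sum of $\mathcal E(I)$ over the intervals of $\tau$. Since $\hat Z$ is an orthogonal projection, $\mathcal E(\tau)$ decreases under refinement. It tends to zero with the mesh.

**Reduction to one date.** On $[r_{k-1},r_k]$ we have $Y_t=u_k(X_{r_1},\dots,X_{r_{k-1}};t,X_t)$, where $u_k$ is Borel in the space variables and $|u_k|\le C$. For Lipschitz $g$ this follows from the Markov property and (2.5). By (2.5) it persists under bounded pointwise limits, so it holds for Borel $g$.

Conditionally on $\mathcal F_{r_{k-1}}$, the period $(r_{k-1},r_k]$ is therefore a problem with one date and a bounded Borel terminal function. Our estimates are uniform in that function and in the starting point. We state all lemmas for $m=1$, write $Y_t=u(t,X_t)$, and put
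$$
s_j=T(1-2^{-j}),\qquad B_j=(s_j,s_{j+1}],\qquad \delta_j=|B_j|,\qquad v_j^2=\int_{B_j}\|Z_r\|^2dr .
$$

## 3. Hölder regularity of the value function

Write $\Delta_w\phi(x)=\phi(x+w)-\phi(x)$, and let $[\phi]_\beta$ be the Hölder seminorm. In this section $V=\Theta(t,x)L(t,t+h]$.

**Lemma 3.1.** *For every $\gamma>1/\alpha$ we have $|\mathbb E\Delta_w\phi(V)|\le C_\gamma\|\phi\|_\infty|w|h^{-\gamma}$.*

*Proof.* It suffices to consider the independent summand of $V$ formed by the Gaussian part and the compensated jumps with $|c|\le1$. Its characteristic function is $e^{-h\psi}$, where $\operatorname{Re}\psi\ge K^{-1}|\zeta|^\alpha-C$. Each derivative of $\psi$ of positive order is $O(1+|\zeta|)$.

By Fourier inversion, its density $\varrho$ satisfies, for any directional derivative $\partial$,
$$
(1+|y|^2)^d|\partial^k\varrho(y)|\le C_k\int(1+|\zeta|)^{k+2d}e^{-h|\zeta|^\alpha/K}d\zeta\le C_kh^{-(k+3d)/\alpha}.
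$$
The Landau–Kolmogorov inequality $\|\partial\varrho\|_{L_1}\le C_k\|\varrho\|_{L_1}^{1-1/k}\|\partial^k\varrho\|_{L_1}^{1/k}$ gives $\|\partial\varrho\|_{L_1}\le C_kh^{-(1+3d/k)/\alpha}$. Take $k$ large. ∎

Since $\alpha>\beta$, we can fix $\gamma>1/\alpha$ and $\lambda>\beta$ such that
$$
\kappa:=\lambda-\beta\le1-\gamma\lambda.\tag{3.1}
$$
We take $\lambda<1$ if $\beta<1$, and $\lambda<2$ if $\beta=1$. In both cases $\lambda<2\beta$. Let $\chi_\rho$ be a standard mollifier at scale $\rho$.

**Lemma 3.2.** *If $|x-y|^p\le h$, the laws of $X^{t,y}_{t+h}$ and $y+V$ have total variation distance at most $Ch^{\kappa/\lambda}$. Moreover, $|\mathbb E(\phi-\phi*\chi_\rho)(X^{t,y}_{t+h})|\le C\|\phi\|_\infty\rho^\kappa$ for $\rho^\lambda\le h$.*

*Proof.* It suffices to test against continuous $\phi$ with $|\phi|\le1$. Let $\rho^\lambda\le h$, $\rho_k=2^{-k}\rho$ and $\phi_k=\phi*\chi_{\rho_{k+1}}-\phi*\chi_{\rho_k}$. Then $[\phi_k]_\beta\le C\rho_k^{-\beta}$. Also, $\phi_k$ is an average of differences of translates of $\phi$ by $O(\rho_k)$.

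Condition at time $t+h-\rho_k^\lambda$ and freeze the coefficients there. By (2.4), Lemma 3.1 and (3.1),
$$
|\mathbb E\phi_k(X^{t,y}_{t+h})|\le C(\rho_k^{\lambda-\beta}+\rho_k^{1-\gamma\lambda})\le C\rho_k^\kappa .
$$
Summing over $k$ proves the second assertion. The same bound holds for $y+V$, directly by Lemma 3.1.

Finally take $\rho^\lambda=h$. By (2.4), the two expectations of $\phi*\chi_\rho$ differ by at most $C\rho^{-\beta}h=C\rho^\kappa$. ∎

We use two standard facts about Hölder spaces; see [19, Chapter V]. For bounded continuous $\phi$, the norm $\|\phi\|_{C^\lambda}$ is equivalent to $\|\phi\|_\infty+\sup_w|w|^{-\lambda}\|\Delta_w^2\phi\|_\infty$. For $0<\lambda'<\lambda$, one has $\|\phi\|_{C^{\lambda'}}\le C\|\phi\|_\infty^{1-\lambda'/\lambda}\|\phi\|_{C^\lambda}^{\lambda'/\lambda}$, where $C^1$ is read as the Lipschitz class.

**Proposition 3.3.** *There are $\varepsilon\in(0,1/2]$ and $\vartheta\in(0,1]$ such that, for $t<T$,*
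$$
|\Delta_wu(t,x)|\le C(T-t)^{\varepsilon-1}|w|^\beta,\qquad |\Delta_{w'}\Delta_wu(t,x)|\le C(T-t)^{\varepsilon-1}|w|^\beta|w'|^{\beta\vartheta}.\tag{3.2}
$$

*Proof.* The assertion is preserved under bounded pointwise limits of $g$, so we may take $g$ Lipschitz. Then $\sup_t[u(t)]_\beta<\infty$ by (2.3) and (2.5).

Suppose that $1+[u(r)]_\beta\le\Lambda$ on $[t,t+h]$. On a subinterval $(s,s']$, apply (2.6) conditionally with $\eta=u(s',X_s)$. This gives $\mathbb E_s\int_s^{s'}|Z|^2dr\le C\Lambda^2(s'-s)$, hence $|\hat Z_{(s,s']}|\le C\Lambda$. Letting the mesh tend to zero, we find $|Z|\le C\Lambda$. Thus $|f_r|\le F:=C\Lambda$ on $[t,t+h]$, for every starting point.

Put $\phi=u(t+h,\cdot)$. For $y\in\{x,x+w,x+2w\}$, (2.4) gives
$$
|u(t,y)-\mathbb E\phi(y+V)|\le hF+C\Lambda(h+|w|^\beta h^{1/2}).
$$
Applying Lemma 3.1 to $\Delta_w\phi$, we obtain
$$
|\Delta_w^2u(t,x)|\le C\big(hF+\Lambda(h+|w|^\beta h^{1/2}+|w|^{1+\beta}h^{-\gamma})\big).\tag{3.3}
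$$
If $|w|^\lambda\le(T-t)/2$, choose $h=|w|^\lambda$. By (3.1) and $\lambda<2\beta$, the right side is at most $C\Lambda|w|^\lambda$. For larger $w$ use $|u|\le C$. Hence
$$
\|u(t)\|_{C^\lambda}\le\frac C{T-t}+C\sup_{t\le r\le(t+T)/2}[u(r)]_\beta .
$$
So $S=\sup_t(T-t)\|u(t)\|_{C^\lambda}$ is finite, and interpolation gives $S\le C+CS^{\beta/\lambda}$. Therefore
$$
\|u(t)\|_{C^\lambda}\le C/(T-t).\tag{3.4}
$$
Choose $\lambda'=\beta(1+\vartheta)\in(\beta,\lambda)$. Then $\|u(t)\|_{C^{\lambda'}}\le C(T-t)^{-\lambda'/\lambda}$, which implies (3.2) with $\varepsilon=1-\lambda'/\lambda$. ∎

## 4. Rearrangements of the noise

For an interval $I$, let $\mathbb E^I$ be the conditional expectation given the noise outside $I$, and put $D_I=1-\mathbb E^I$. These are commuting orthogonal projections, also on Hilbert space valued variables. If $\eta^I$ is obtained from $\eta$ by resampling the noise in $I$, then $\|\eta-\eta^I\|^2=2\|D_I\eta\|^2$. If $A$ is a finite disjoint union of intervals $I$, then $\mathbb E^A=\prod\mathbb E^I$, and so
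$$
\|D_A\eta\|^2\le\sum_I\|D_I\eta\|^2.\tag{4.1}
$$

A *rearrangement* of an interval cuts it into finitely many pieces and permutes the corresponding pieces of the noise. It preserves $\mathbb P$.

For $I=(s,s+h]$ and $I'=I+\ell$ with $\ell>0$, let $\pi=\pi_{I,I'}$ be the rearrangement of $(s,s+h+\ell]$ that moves the noise of $I$ to $I'$ and shifts the rest to the left by $h$. Since $(D_{I'}\eta)\circ\pi=D_I(\eta\circ\pi)$,
$$
\big|\,\|D_I\eta\|-\|D_{I'}\eta\|\,\big|\le\|\eta-\eta\circ\pi\|.\tag{4.2}
$$
After time $\sup I'$, the triple $(X,Y,Z)\circ\pi$ solves the same equations as $(X,Y,Z)$, with the same noise. The resampled triple does so after time $\sup I$.

**Lemma 4.1.** *For $t\ge\sup I'$ we have $\mathbb E|X_t-X_t\circ\pi|^p\le Ch\ell$.*

*Proof.* By (2.3) we may take $t=\sup I'$. Condition on $X_s=x$, and put $U=X^{s,x}_{s+h}-x$ and $U'=X^{s+h,x}_t-x$. By (2.3),
$$
\mathbb E|X_t-x-U-U'|^p\le C\ell\,\mathbb E|U|^p\le Ch\ell .
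$$
In the same way, $\mathbb E|X_t\circ\pi-x-\tilde U-\tilde U'|^p\le Ch\ell$. Here $\tilde U$ and $\tilde U'$ are driven by the same pieces of noise as $U$ and $U'$, but with the time argument of $\Theta$ shifted by $\ell$ and $-h$, respectively. The time regularity in $(A_X)$ and Gronwall's lemma give $\mathbb E|U-\tilde U|^p+\mathbb E|U'-\tilde U'|^p\le Ch\ell$. ∎

Fix $j$, and put $\delta=\delta_j$ and $\Lambda=\delta^{\varepsilon-1}$. Note that $\delta^{-1}\le C\Lambda^2$.

For use in Section 7, we record that Lemmas 4.2, 4.3 and 5.3 need only the boundedness of $u$, the estimate (3.2), and the following consequence of $(A_f)$. On $B_j\cup B_{j+1}$, for the values taken by the solutions being compared,
$$
|f(r,x,y,z)-f(r,x',y',z')|\le C\big(\delta^{-1}|x-x'|^\beta+|y-y'|+\delta^{-1/2}|z-z'|\big),\qquad |f_r|\le C(1+\delta^{-1/2}|Z_r|).\tag{4.3}
$$

For a Borel set $G$ to the right of $I$, define
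$$
\mu(I,G)^2=\int_G\|D_IZ_r\|^2dr .
$$

**Lemma 4.2.** *Let $I$, $I'$ and $\pi$ be as above.*

*(i) If $\sup I'\le t\le s_{j+2}$, then $\|Y_t-Y_t\circ\pi\|^2\le C\Lambda^2h\ell$.*

*(ii) If $J\subset B_j$ is an interval to the right of $I'$, then $\int_J\|Z_r-Z_r\circ\pi\|^2dr\le C\Lambda^2h\ell|J|^\vartheta$.*

*(iii) If $I\subset B_j$ and $\sup I\le t\le s_{j+2}$, then $\mu(I,(\sup I,t])^2\le C(\|D_IY_t\|^2+h)$.*

*Proof.* Assertion (i) follows from (3.2) and Lemma 4.1.

For (ii), let $J=(s',t]$, $\tilde X=X\circ\pi$, $w=\tilde X_{s'}-X_{s'}$, $\phi=u(t,\cdot)$ and $\eta=\Delta_w\phi(X_{s'})$. By (3.2),
$$
|\phi(\tilde X_t)-\phi(X_t)-\eta|\le C\Lambda\big(|\tilde X_t-X_t-w|^\beta+|w|^\beta|X_t-X_{s'}|^{\beta\vartheta}\big).
$$
By (2.3) and Lemma 4.1, its second moment is at most $C\Lambda^2h\ell|J|^\vartheta$. Also $\|\eta\|^2\le C\Lambda^2h\ell$.

Apply (2.6) to the difference of the two solutions, with $\varphi=C\delta^{-1}|\tilde X-X|^\beta$. The remaining term satisfies $\Phi^2\le C(|J|/\delta)^2h\ell\le C\Lambda^2h\ell|J|$.

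For (iii), apply (2.5) to the difference between the solution and its resampled version. Here $\mathbb E|X_r-X_r^I|^p\le Ch$, so $\Phi^2\le Ch$. ∎

Let $h=2^{-i}\delta$ with $i\ge1$. Cut $B_j$ into $2^{i-1}$ pairs of adjacent intervals of length $h$. Let $\mathcal J_h$ be the set of right members of these pairs, and put $I_0=(s_j,s_j+h]$.

The next lemma replaces the left neighbour of every $J\in\mathcal J_h$ by the single interval $I_0$. The factor $|J|^\vartheta$ in Lemma 4.2(ii) prevents a logarithmic loss.

**Lemma 4.3.** $\displaystyle\sum_{J\in\mathcal J_h}|\mu(J-h,J)-\mu(I_0,J)|^2\le C\Lambda^2h\delta$.

*Proof.* For a dyadic subinterval $Q$ of $B_j$, let $I(Q)$ be its initial interval of length $h$. Follow the dyadic intervals containing $J$ from $B_j$ down to $(J-h)\cup J$. Along this chain, $I(Q)$ moves from $I_0$ to $J-h$.

Let $Q'$ be a child of $Q$, of length $\ell\ge2h$. If it is the left child, then $I(Q')=I(Q)$. Otherwise $I(Q')=I(Q)+\ell$. In that case (4.2) and Lemma 4.2(ii), applied on $Q'\setminus I(Q')$, give
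$$
\sum_{J\in\mathcal J_h,\ J\subset Q'}|\mu(I(Q'),J)-\mu(I(Q),J)|^2\le C\Lambda^2h\ell^{1+\vartheta}.
$$
The sum over all $Q'$ of length $\ell$ is at most $C\Lambda^2h\delta\ell^\vartheta$. Now sum over dyadic $\ell$ by the triangle inequality in $\ell_2(\mathcal J_h)$. ∎

## 5. $L_2$-variation of $(Y,Z)$

For $1\le k\le m$ and $j\ge0$, put
$$
s_{k,j}=r_k-2^{-j}(r_k-r_{k-1}),\qquad a_{k,j}=\|\mathbb E_{s_{k,j+1}}Y_{r_k}-\mathbb E_{s_{k,j}}Y_{r_k}\|.
$$
For a square summable family $a$, define the $K$-functional
$$
\mathcal K_n(a)=\inf\{\|a'\|_{\ell_2}+n^{-1/2}\|a''\|_{\ell_1}:a=a'+a''\}.
$$

**Theorem 5.1.** *Assume $(A_X)$, $(A_\alpha)$, $(A_\xi)$ and $(A_f)$. Then, for all $n\ge1$,*
$$
C^{-1}\big(\mathcal K_n(a)+n^{-1/2}\big)\le\operatorname{var}_n+n^{-1/2}\le C\big(\mathcal K_n(a)+n^{-1/2}\big).
$$

**Remark 5.2.** Holmstedt's formula [14] states that
$$
\mathcal K_n(a)\asymp n^{-1/2}\sum_{i\le n}a_i^*+\Big(\sum_{i>n}(a_i^*)^2\Big)^{1/2}.
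$$
Hence $\operatorname{var}_n=O(n^{-1/2})$ if and only if $a\in\ell_1$. For $0<\varrho<1/2$, we have $\operatorname{var}_n=O(n^{-\varrho})$ if and only if $a_i^*=O(i^{-1/2-\varrho})$.

Fractional smoothness of any positive order makes $a_{k,j}$ decay geometrically, so it is much more than is needed. If $m=1$, the sequence $a$ does not depend on the generator.

We first prove an upper and a lower estimate on each block.

**Lemma 5.3.** *Cut $B_j$ into $n_j$ equal intervals $I$, where $n_j\in\{1,2,4,\dots\}$. Then*
$$
\sum_I\mathcal E(I)\le C\,(v_j+v_{j+1}+\delta_j^\varepsilon)^2/n_j .
$$

*Proof.* **Step 1: halving an interval.** Let $I=(s,t]\subset B_j$ have halves $I_1,I_2$ of length $h$. We have $\hat Z_I=\frac12(\hat Z_{I_1}+\mathbb E_s\hat Z_{I_2})$. By orthogonality,
$$
\mathcal E(I)=\mathcal E(I_1)+\mathcal E(I_2)+h\|D_{I_1}\hat Z_{I_2}\|^2+\tfrac h2\|\mathbb E_s\hat Z_{I_2}-\hat Z_{I_1}\|^2.\tag{5.1}
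$$
By Jensen's inequality, the third term is at most $\mu(I_1,I_2)^2$.

For $\eta\in L_2$, define the $\mathcal H$-valued variables $R_i\eta$ by
$$
\langle R_i\eta,k\rangle=\mathbb E_s\Big[\eta\int_{I_i}k\,dM\Big],\qquad k\in\mathcal H .
$$
Bessel's inequality gives $\|R_i\eta\|\le\sqrt h\,\|\eta-\mathbb E_s\eta\|$. The BSDE gives $h\,\mathbb E_s\hat Z_{I_i}=R_i(Y_t+\int_If_r\,dr)$. For $\pi=\pi_{I_1,I_2}$ we have $R_2Y_t=R_1(Y_t\circ\pi)$. By Lemma 4.2(i), the last term of (5.1) is therefore at most
$$
C\Big(\Lambda^2h^2+h\int_I\|f_r\|^2dr\Big).
$$
By (4.3), the sum of these terms over the dyadic $I\subset B_j$ of length $2h$ is at most $C(h/\delta)(v_j^2+\delta^{2\varepsilon})$.

**Step 2: the mixed terms.** Among the $\delta/(2h)$ dyadic intervals of length $h$ in $B_{j+1}$, choose $I'=(t-h,t]$ with $\int_{I'}\|Z_r\|^2dr\le2hv_{j+1}^2/\delta$. By the BSDE and (4.3),
$$
\|D_{I'}Y_t\|^2\le\|Y_t-Y_{t-h}\|^2\le C(hv_{j+1}^2/\delta+h^2).
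$$
By (4.2) and Lemma 4.2(i), $\|D_{I_0}Y_t\|\le\|D_{I'}Y_t\|+C\Lambda\sqrt{h\delta}$. Lemmas 4.3 and 4.2(iii) now give
$$
\sum_{J\in\mathcal J_h}\mu(J-h,J)^2\le C\big(\|D_{I_0}Y_t\|^2+h+\Lambda^2h\delta\big)\le C(h/\delta)(v_{j+1}^2+\delta^{2\varepsilon}).
$$

**Step 3: summation.** Iterate (5.1). The total error of the partition of mesh $h$ tends to zero as $h\to0$. Summing the bounds of Steps 1 and 2 over dyadic $h\le\delta/(2n_j)$ proves the lemma. ∎

**Lemma 5.4.** *Let $j\ge2$, and let a net have $n_j$ points in the interior of $B_j$. Let $\mathcal E_j$ be the part of $\mathcal E(\tau)$ obtained by integrating over $B_j$. Then*
$$
v_{j-1}\le2^{-1/2}v_{j-2}+C\sqrt{(n_j+1)\mathcal E_j}+C\delta_j^\varepsilon .
$$

*Proof.* Put $A=B_{j-2}$.

**Step 1: a small error forces weak dependence on the noise in $A$.** Choose $h=2^{-i}\delta$ with $2(n_j+1)\le2^{i-1}<4(n_j+1)$. Call $J\in\mathcal J_h$ good if the interior of $(J-h)\cup J$ contains no net point. The union $G$ of the good intervals has measure at least $\delta/4$.

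On a good $J$, the approximation $\hat Z$ is annihilated by $D_{J-h}$. Hence $\sum_{J\text{ good}}\mu(J-h,J)^2\le\mathcal E_j$. By Lemma 4.3,
$$
\mu(I_0,G)\le\mathcal E_j^{1/2}+C\Lambda\sqrt{h\delta}.
$$
By (4.2) and Lemma 4.2(ii), the same bound holds for $\mu(I,G)$ whenever $I\subset A$ has length $h$. The interval $A$ consists of $4\delta/h$ such intervals. So (4.1) yields
$$
\mu(A,G)\le C\sqrt{(n_j+1)\mathcal E_j}+C\delta^\varepsilon.\tag{5.2}
$$

**Step 2: an exchangeable approximation.** Put $s=s_{j-2}$, $t=s_{j+1}$ and
$$
\eta_0=u\big(t,X_s+\Theta(s,X_s)L(s,t]\big),\qquad \eta=\eta_0-\mathbb E_s\eta_0=\int_s^t\tilde Z\,dM .
$$
By (2.4), (3.2) and $(A_f)$,
$$
\Big(\int_s^t\|Z_r-\tilde Z_r\|^2dr\Big)^{1/2}\le\|Y_t-\eta_0\|+\Big\|\int_s^tf_r\,dr\Big\|\le C\delta^\varepsilon.\tag{5.3}
$$
Define $\tilde\mu$ and $\tilde v$ from $\tilde Z$. For $r\in(s,t]$, the variable $\mathbb E_r\eta$ is invariant under all rearrangements of $(s,r]$.

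Let $J\subset B_{j-1}$ and $J'\subset B_j$ have length $h$. Exchanging their noise gives
$$
\tilde\mu(A,J)=\|D_AD_J\mathbb E_{\sup J}\eta\|\le\|D_AD_J\mathbb E_{\sup J'}\eta\|=\|D_AD_{J'}\mathbb E_{\sup J'}\eta\|=\tilde\mu(A,J').
$$
Since $|B_{j-1}|\le8|G|$, it follows that $\tilde\mu(A,B_{j-1})^2\le8\tilde\mu(A,G)^2$.

Next, by orthogonality,
$$
\tilde v_{j-1}^2=\tilde\mu(A,B_{j-1})^2+\big\|\mathbb E[\eta\mid\mathcal F_s,\text{ noise in }B_{j-1}]\big\|^2 .
$$
By invariance, the last term is unchanged if $B_{j-1}$ is replaced by either half of $A$. The two resulting conditional expectations are mutually orthogonal projections of $\mathbb E_{s_{j-1}}\eta$, whose norm is $\tilde v_{j-2}$. Hence
$$
\tilde v_{j-1}^2\le8\tilde\mu(A,G)^2+\tfrac12\tilde v_{j-2}^2 .
$$
Combine this with (5.2) and (5.3). ∎

*Proof of Theorem 5.1.* We write the proof for $m=1$. In general, add the dates to the nets, apply the two lemmas conditionally in each period, and integrate, using Minkowski's inequality.

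The functional $\mathcal K_n$ is a monotone norm on which shifts are contractions, and $\mathcal K_n\le\sqrt k\,\mathcal K_{kn}$. Moreover,
$$
\int_{B_j}Z\,dM=(\mathbb E_{s_{j+1}}-\mathbb E_{s_j})\Big(\xi+\int_{s_j}^Tf_r\,dr\Big).
$$
Thus $|v_j-a_j|\le C\delta_j^{1/2}$, and we may replace $a$ by $v$.

**Upper bound.** Put $w_j=v_j+v_{j+1}+\delta_j^\varepsilon$. Write $w=w'+w''$ with nonnegative terms and $w''\in\ell_1$. If $w_j''>\|w''\|_{\ell_1}/n$, cut $B_j$ into $n_j$ equal parts, where $n_j$ is the least power of two not smaller than $nw''_j/\|w''\|_{\ell_1}$. These points form a net with $O(n)$ intervals.

Use Lemma 5.3 on the selected blocks, and compare $\hat Z$ with zero on the remaining intervals. Each block contributes at most $C((w_j')^2+w_j''\|w''\|_{\ell_1}/n)$. A nearly optimal decomposition therefore gives
$$
\mathcal E(\tau)^{1/2}\le C\big(\mathcal K_n(v)+n^{-1/2}\big).\tag{5.4}
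$$
Add $n$ points so that $\int_I(1+\|Z_r\|^2)dr\le C/n$ on every interval. The $Y$-part of the variation is then at most $Cn^{-1/2}$. Since $\mathcal K_n\le\sqrt k\,\mathcal K_{kn}$ and $\operatorname{var}_1\le C$, using $O(n)$ intervals instead of $n$ affects only the constant.

**Lower bound.** Let $\tau$ have at most $n$ intervals, and put $x_j=\sqrt{(n_j+1)\mathcal E_j}$. The terms with $n_j=0$ have $\ell_2$-norm at most $\mathcal E(\tau)^{1/2}$. By Cauchy–Schwarz, the others have $\ell_1$-norm at most $(2n\mathcal E(\tau))^{1/2}$. Lemma 5.4 and $v_0\le C$ give
$$
\mathcal K_n(v)\le2^{-1/2}\mathcal K_n(v)+C\mathcal E(\tau)^{1/2}+Cn^{-1/2}.
$$
Since $v\in\ell_2$, the first term on the right can be absorbed. ∎

## 6. The Euler scheme

We use nets that depend only on the dates and on $n$. Put $j_n=\lceil\sqrt n\,\rceil$. In each period, cut the $j$-th block, $j<j_n$, into $n_j$ equal steps. Here $n_j$ is the least element of $\{1,2,4,\dots\}$ not smaller than $n/(j+1)^2$. The rest of the period is one step. The net has at most $6mn$ steps and mesh at most $C/n$.

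Write $I_i=(t_i,t_{i+1}]$ and $h_i=|I_i|$. Start from $\bar X_0=x_0$, and let the terminal value of $\bar Y$ be $g$ evaluated at the values of $\bar X$ at the dates. Define
$$
\begin{aligned}
\bar X_{i+1}&=\bar X_i+\Theta(t_i,\bar X_i)L(t_i,t_{i+1}],\\
\langle\bar Z_i,k\rangle&=h_i^{-1}\mathbb E_{t_i}\Big[\bar Y_{i+1}\int_{I_i}k\,dM\Big],\qquad k\in\mathcal H,\\
\bar Y_i&=\mathbb E_{t_i}\bar Y_{i+1}+\int_{I_i}f(r,\bar X_i,\mathbb E_{t_i}\bar Y_{i+1},\bar Z_i)\,dr .
\end{aligned}
$$
Let $\bar f_r$ denote the last integrand.

**Theorem 6.1.** *Under the assumptions of Theorem 5.1,*
$$
|Y_0-\bar Y_0|\le Cn^{-1/2}.
$$
*Moreover, for every $t<r_1$,*
$$
\max_{t_i\le t}\|Y_{t_i}-\bar Y_i\|^2+\sum_{t_{i+1}\le t}\int_{I_i}\|Z_r-\bar Z_i\|^2dr\le C_t/n .
$$
*The constants depend on $g$ only through the bound $K$.*

*Proof.* Each step maps bounded functions to bounded functions, with a controlled bound. We may therefore assume that $n$ is large.

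**Step 1: stability.** This step is the standard argument of [3, 4, 22]. Put
$$
e_i=Y_{t_i}-\bar Y_i,\qquad P_i=\|e_{i+1}-\mathbb E_{t_i}e_{i+1}\|^2,\qquad G_i=\int_{I_i}\|f_r-\bar f_r\|^2dr,
$$
$$
d_i=\mathcal E(I_i)+\int_{I_i}\mathbb E|X_r-\bar X_i|^pdr+h_i\int_{I_i}(1+\|Z_r\|^2)dr .
$$
Bessel's inequality, as in Lemma 5.3, gives $\int_{I_i}\|Z_r-\bar Z_i\|^2dr\le C(P_i+d_i)$. Hence, for some constant $C_1$,
$$
G_i\le C_1(h_i\|\mathbb E_{t_i}e_{i+1}\|^2+P_i+d_i).
$$
Also $e_i=\mathbb E_{t_i}[e_{i+1}+\int_{I_i}(f_r-\bar f_r)dr]$. Young's inequality gives
$$
\|e_i\|^2\le(1+4C_1h_i)\|\mathbb E_{t_i}e_{i+1}\|^2+\big(h_i+(4C_1)^{-1}\big)G_i .
$$
For $h_i\le(4C_1)^{-1}$, it follows that $\|e_i\|^2+P_i/2\le(1+Ch_i)\|e_{i+1}\|^2+d_i$. On any sequence of consecutive steps with final error $e_{\rm end}$, Gronwall's lemma yields
$$
\max_i\|e_i\|^2+\sum_i\Big(G_i+\int_{I_i}\|Z_r-\bar Z_i\|^2dr\Big)\le C\Big(\|e_{\rm end}\|^2+\sum_id_i\Big).\tag{6.1}
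$$

**Step 2: one block.** Consider one period. Let $\bar u$ be the value function of the scheme, and put $\epsilon_j=\sup|u(s_j,\cdot)-\bar u(s_j,\cdot)|$. The supremum includes the values at earlier dates.

Start both systems at $(s_j,x)$, where $j<j_n$, and put $h=\delta_j/n_j$. As in Lemma 2.1, the forward error at the grid points of $B_j$ has $p$-th moment at most $Ch\delta_j$. By (3.2), the backward error at $s_{j+1}$ satisfies
$$
\|e_{\rm end}\|\le\epsilon_{j+1}+C\delta_j^{\varepsilon-1}\sqrt{h\delta_j}=\epsilon_{j+1}+C\delta_j^\varepsilon n_j^{-1/2}.
$$
Since $v_j+v_{j+1}\le C$, Lemma 5.3 gives $\sum d_i\le C/n_j$ on this block, uniformly in $x$.

The error at $s_j$ is deterministic, and its absolute value is at most $\|e_{\rm end}\|+(\delta_j\sum G_i)^{1/2}$. Thus (6.1) implies
$$
\epsilon_j\le(1+C\delta_j^{1/2})\,\epsilon_{j+1}+C\delta_j^\varepsilon(j+1)\,n^{-1/2}.\tag{6.2}
$$

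**Step 3: the last step and summation.** Let $\epsilon_*$ be the uniform distance between the exact and the discrete terminal functions of the period. It is zero in the last period.

The last step has length $h\le C2^{-\sqrt n}$. The two generator terms contribute at most $C\sqrt h(1+\epsilon_*)$. Lemma 3.2 compares the two forward laws and gives
$$
\epsilon_{j_n}\le\epsilon_*+C\sqrt h(1+\epsilon_*)+Ch^{\kappa/\lambda}\le C(\epsilon_*+n^{-1/2}).
$$
Both $\prod_j(1+C\delta_j^{1/2})$ and $\sum_j(j+1)\delta_j^\varepsilon$ are finite. So (6.2) gives $\sup_{j\le j_n}\epsilon_j\le C(\epsilon_*+n^{-1/2})$. Backward induction over the periods proves the first assertion.

For the second, fix $j$ with $t\le s_{1,j}$ and apply (6.1) on $[0,s_{1,j}]$. The forward error has $p$-th moment $O(1/n)$. By (3.2) and Lemma 5.3, both terms on the right of (6.1) are at most $C_t/n$. ∎

**Remark 6.2.** (i) For $p=2$, the uniform bound cannot be improved on any net. Take $d=1$, $x_0=0$, $\sigma=1$, $c=0$, $f=0$, $\xi=1_{\{X_T>0\}}$ and $b(t)=\operatorname{dist}(t,\tau)^{1/2}$. The scheme sees no drift, while $\int_0^Tb\,dt\ge C^{-1}\sum_ih_i^{3/2}\ge C^{-1}n^{-1/2}$ for a net with $n$ steps.

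(ii) Suppose that $\bar X_i$ is replaced by the exact value $X_{t_i}$. For any sufficiently fine net containing the dates, (6.1) then holds on all of $[0,T]$ with $e_{\rm end}=0$. The squared strong error lies between $\mathcal E(\tau)$ and $C(\mathcal E(\tau)+\max_ih_i)$. So Theorem 5.1 also gives the optimal strong error of that scheme, up to $O(n^{-1/2})$.

## 7. Quadratic generators

In this section $m=1$, and we assume in addition that
$$
\Psi(t,x,\zeta)\le K(1+|\zeta|^\alpha).\tag{7.1}
$$
Both examples of Section 2 satisfy this. For $z\in\mathcal H$ with bounded $z^1$, put
$$
\Gamma_K(z)=\tfrac K2|z^0|^2+\tfrac1K\int_E(e^{Kz^1}-1-Kz^1)\,d\nu .
$$
We replace $(A_f)$ by the following assumption, whose growth condition is that of [8].

**$(A_Q)$** The Borel function $f$ satisfies
$$
-K(1+|y|)-\Gamma_K(-z)\le f(t,x,y,z)\le K(1+|y|)+\Gamma_K(z).
$$
Whenever $y,y',z^1,z'^1$ are uniformly bounded by a given number, there is a constant $K'$, depending on that number, such that
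$$
|f(t,x,y,z)-f(t,x',y',z')|\le K'\big[(1+|z|^2+|z'|^2)|x-x'|^\beta+|y-y'|+(1+|z|+|z'|)|z-z'|\big].
$$
Constants may now depend on $K'$.

**Theorem 7.1.** *Assume $(A_X)$, $(A_\alpha)$, (7.1), $(A_\xi)$ with $m=1$, and $(A_Q)$. Then (2.2) has a solution with $Y$ bounded and $\int_0^T\|Z_r\|^2dr<\infty$ such that*
$$
|Z_t|\le C(T-t)^{-1/2},\qquad \operatorname{var}_n\le C\big(\mathcal K_n(\bar a)+n^{-1/2}\big),
$$
*where $\bar a_j=\|\xi-\mathbb E_{s_j}\xi\|$. In particular, $\operatorname{var}_n=O(n^{-1/2})$ if $\bar a\in\ell_1$.*

No monotonicity in $z^1$ is assumed, and we do not assert uniqueness. Whenever bounded solutions are unique, the theorem describes that solution.

*Proof.* **Step 1: scaling of the noise.** Averaging (7.1) over $|\zeta|\le1/\rho$ gives, for $\rho\le1$,
$$
\nu(|c|>\rho)+\rho^{-2}\Big(|\sigma|^2+\int_{|c|\le\rho}|c|^2d\nu\Big)\le C\rho^{-\alpha}.
$$
It follows that $|\sigma|^p+\int_{|c|\le\rho}|c|^pd\nu\le C\rho^{p-\alpha}$. For $\alpha<p<2$ sum dyadically, and for $\alpha=p$ use $(A_X)$.

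Let $V=\Theta(t,x)L(t,t+h]$ and $v=h(b-\int_{|c|>\rho}c\,d\nu)$. Separating the jumps larger than $\rho$, we get
$$
\mathbb E\min(|V-v|/\rho,1)^p\le Ch\rho^{-\alpha}.\tag{7.2}
$$

Lemma 3.1 now holds with $\gamma=1/\alpha$. Indeed, for $h\le1$ take $\rho=h^{1/\alpha}$, keep the Gaussian part and the compensated jumps of size at most $\rho$, and divide by $\rho$. The characteristic exponent of this variable satisfies the bounds in the proof of that lemma with $h=1$.

**Step 2: truncation.** Put $y^*=(1+K)e^{KT}$. Define $f^R$, $R\ge1$, by truncating $y$ at $\pm y^*$, truncating $z^1$ pointwise at $\pm2y^*$, and then projecting $z$ onto the ball of radius $R$. This generator satisfies $(A_f)$ with a constant depending on $R$. It still satisfies the growth condition in $(A_Q)$.

Let $(Y,Z)$ and $u$ refer to $f^R$ until Step 5. By Itô's formula, $\exp(\pm KY_t+K^2\int_0^t(1+|Y_r|)dr)$ are submartingales. Gronwall's lemma gives $|Y|\le y^*$, and hence $|Z^1|\le2y^*$. Consequently $|f^R_r|\le C(1+|Z_r|^2)$, and for $s<t$,
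$$
-\tfrac1K\log\mathbb E_se^{-KY_t}-C(t-s)\le Y_s\le\tfrac1K\log\mathbb E_se^{KY_t}+C(t-s).\tag{7.3}
$$
Here and below, $C$ does not depend on $R$.

We have $\Gamma_{2K}(z)-\Gamma_K(z)=\frac K2|z^0|^2+\frac1{2K}\int(e^{Kz^1}-1)^2d\nu$. Itô's formula for $e^{2KY}$ and (7.3) therefore give
$$
\mathbb E_s\int_s^T|Z_r|^2dr\le C\big(\mathbb E_se^{2K\xi}-(\mathbb E_se^{-K\xi})^{-2}+T-s\big)\le C\big(\mathbb E_s|\xi-\mathbb E_s\xi|^2+T-s\big).\tag{7.4}
$$
The last inequality is Taylor's formula at $\mathbb E_s\xi$.

**Step 3: a uniform modulus of continuity.** Put
$$
\omega(\eta)=\sup\{|u(t,x)-u(t,y)|:t<T,\ |x-y|\le\eta(T-t)^{1/\alpha}\}.
$$
The supremum is also taken over $R$ and over all data with the given constants. We claim that $\omega(0+)=0$.

Let $|x-y|\le\eta^3(T-t)^{1/\alpha}$ and $h=\eta^{2\alpha}(T-t)$. By Lemma 3.2 and Step 1, the laws of $X^{t,x}_{t+h}$ and $X^{t,y}_{t+h}$ are within $o(1)$ of the law of $x+V$ in total variation, uniformly as $\eta\to0$. By (7.2), $x+V$ lies in a ball of radius $\eta(T-t)^{1/\alpha}/4$ with probability at least $1-C\eta^\alpha$. For small $\eta$, the oscillation of $u(t+h,\cdot)$ on that ball is at most $\omega(\eta)$.

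If $U$ takes values in an interval of length $\omega$, Kantorovich's inequality says that $\mathbb Ee^{KU}\,\mathbb Ee^{-KU}\le\cosh^2(K\omega/2)$. Use the upper bound of (7.3) at one starting point and the lower bound at the other. This gives
$$
\omega(\eta^3)\le\tfrac2K\log\cosh(K\omega(\eta)/2)+o(1).
$$
Since $\log\cosh s<s$ for $s>0$, the claim follows.

**Step 4: regularity at the natural scale.** Suppose that $1+[u(r)]_\beta\le\rho^{-\beta}$ for $r\in[t,t+\rho^\alpha]$, where $t+\rho^\alpha<T$. Necessarily $\rho\le1$.

Apply (2.6) conditionally on subintervals $(s,s+h]$ with $h\le R^{-2}$. Take $\eta=u(s+h,X_s+v)$, with $v$ from Step 1 evaluated at $(s,X_s)$. By (2.4) and (7.2),
$$
\mathbb E_s\int_s^{s+h}|Z_r|^2dr\le C(h\rho^{-\alpha}+h^2\rho^{-2\beta}).
$$
Letting the mesh tend to zero gives $|Z|^2\le C\rho^{-\alpha}$ on $[t,t+\rho^\alpha]$.

For $|w|\le\rho$, use (3.3) with $F=C\rho^{-\alpha}$, $\Lambda=\rho^{-\beta}$, $\gamma=1/\alpha$ and $h=\rho^\alpha(|w|/\rho)^\lambda$. By (3.1), every term is at most $C(|w|/\rho)^\lambda$. Thus $\phi=u(t,\rho\,\cdot)$ satisfies
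$$
\|\phi\|_{C^\lambda}\le C.\tag{7.5}
$$
Suppose that $\phi$ varies by at most $\omega$ over distances at most $1$. Splitting off $\phi*\chi_\epsilon$ gives $[\phi]_\beta\le C(\epsilon^\kappa+(\omega/\epsilon)^\beta)$ for $\epsilon\le1$. Hence $[\phi]_\beta\le1/4$ if $\omega$ is small enough.

Fix $T'<T$ and put
$$
S=\sup_{t<T'}(T'-t)^{\beta/\alpha}(1+[u(t)]_\beta).
$$
This is finite by Proposition 3.3 applied to $f^R$. Suppose $S\ge1$. For $t<T'$, define $\rho$ by $\rho^{-\beta}=2S(T'-t)^{-\beta/\alpha}$. Then $\rho^\alpha\le(T'-t)/2$, and the hypothesis at the start of this step holds.

The oscillation of $\phi$ over unit distances is at most $\omega((2S)^{-1/\beta})$. By Step 3, if $S$ exceeds a fixed constant, then $[u(t)]_\beta\le\rho^{-\beta}/4$ for every $t<T'$. This implies $S\le T^{\beta/\alpha}+S/2$. In all cases $S\le C$.

Letting $T'\uparrow T$, we may use this step with $\rho=C^{-1}(T-t)^{1/\alpha}$. We obtain $|Z_t|\le C(T-t)^{-1/2}$. Since $\lambda<\alpha$, (7.5) gives (3.4) and hence (3.2). Assumption $(A_Q)$ now gives (4.3). So Lemma 5.3 holds uniformly in $R$.

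**Step 5: passage to the limit.** Choose a subsequence $R\to\infty$ along which $u^R(s_j,\cdot)$ converges locally uniformly for every $j$. On $[0,s_j]$ all truncations are inactive for large $R$. By (2.5), the solutions converge there to a pair $(Y,Z)$ which solves the equation with generator $f$.

Estimate (7.3) with $t=T$ shows that $Y_s\to\xi$ as $s\uparrow T$. Estimate (7.4) gives the required integrability. Thus $(Y,Z)$ solves (2.2), and Lemma 5.3 passes to the limit.

By (7.4), $v_j\le C(\bar a_j+\delta_j^{1/2})$. The construction leading to (5.4) therefore bounds the $Z$-part of the variation. Finally, (7.4) implies $\mathbb E(\int_I|Z_r|^2dr)^2\le C\int_I\|Z_r\|^2dr$. So the same $n$ additional points control the $Y$-part. ∎

## 8. Sufficient conditions on $\xi$ and the index $1/2$

The first part of the next result extends the resampling criteria of [9] and [11, Theorem 6.1] to the present setting.

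**Proposition 8.1.** *(i) Under the assumptions of Theorem 5.1,*
$$
a_{k,j}\le C\big(\|D_{(s_{k,j},r_k]}\xi\|+2^{-j/2}\big).
$$

*(ii) Let $m=1$. Suppose that there are $\theta_0>0$, $q_0\ge0$ and $C_0$ such that*
$$
\int_{|x|\le R}|\Delta_wg(x)|\,dx\le C_0R^{q_0}|w|^{\theta_0}\qquad(R\ge1,\ |w|\le1).
$$
*Then $\|\xi-\mathbb E_t\xi\|=O((T-t)^\theta)$ for some $\theta>0$. Hence $\operatorname{var}_n=O(n^{-1/2})$ in Theorems 5.1 and 7.1.*

Condition (ii) holds for bounded Hölder functions, for bounded functions of bounded variation, and for indicators of convex sets.

*Proof.* (i) With $I=(s_{k,j},r_k]$ we have $a_{k,j}\le\|D_IY_{r_k}\|$. Apply (2.5) on $[r_k,T]$ to the difference between the solution and its resampled version.

(ii) Put $g_\rho=g*\chi_\rho$ and $\phi=|g-g_\rho|1_{\{|x|\le R\}}$. Then $\|\phi\|_{L_1}\le CR^{q_0}\rho^{\theta_0}$. For large $R$, Lemma 3.2 at scale $1/R$ and (2.3) give
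$$
\|g(X_T)-g_\rho(X_T)\|^2\le C\big(R^{d+q_0}\rho^{\theta_0}+R^{-\kappa}+R^{-1}\big).
$$
If $R$ is a small power of $1/\rho$, this is bounded by a positive power of $\rho$. Also $\|g_\rho(X_T)-g_\rho(X_t)\|\le C\rho^{-\beta}(T-t)^{1/2}$. Choose $\rho=(T-t)^{1/4}$. ∎

For $p=1$, assumption $(A_\alpha)$ requires $\alpha>1/2$. This number cannot be lowered.

**Theorem 8.2.** *Let $0<\alpha<1/2$ and $0<\eta<1/2-\alpha$. Take $T=d=1$, $f=0$, $\nu(de)=|e|^{-1-\alpha}1_{\{|e|\le1\}}de$, and*
$$
X_t=\int_0^t\!\!\int(1+r)\,e\,\tilde N(dr,de).
$$
*Then $(A_X)$ holds with $p=1$, and $\Psi\asymp|\zeta|^\alpha$ for large $\zeta$. There are a bounded $g\in C^\eta$ and a number $\varrho<1/2$ such that $\xi=g(X_1)$ satisfies*
$$
\|\xi-\mathbb E_t\xi\|=O((1-t)^\eta),\qquad \sup_nn^\varrho\operatorname{var}_n=\infty .
$$

*Proof.* The assertions about the coefficients are immediate. The bound on $\|\xi-\mathbb E_t\xi\|$ holds for every $g\in C^\eta$, by (2.3) and Jensen's inequality.

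Let $E_n(g)$ be the infimum of $\mathcal E(\tau)^{1/2}$ over nets with at most $n$ intervals. We allow complex $g$. Taking unions of nets gives $E_{2n}(g+g')\le E_n(g)+E_n(g')$. Also $|E_n(g)-E_n(g')|\le\|g-g'\|_\infty$.

Choose $\varrho$ with $(\alpha/2+\eta)/(1-\alpha)<\varrho<1/2$. Suppose that $E_n(g)=O(n^{-\varrho})$ for every real $g\in C^\eta$. Baire's theorem and the two inequalities above then imply
$$
E_n(g)\le C\|g\|_{C^\eta}\,n^{-\varrho}\tag{8.1}
$$
for all complex $g\in C^\eta$ and all $n$.

Take $g_\ell(x)=e^{i\ell x}$ with $\ell$ large, and put $m_t=\mathbb E_tg_\ell(X_1)$. Then $Z_t(e)=m_{t-}(e^{i\ell(1+t)e}-1)$. Moreover, $|m_s|\ge C^{-1}$ for $s\ge1-\ell^{-\alpha}$.

Let $I=(s,s+h]\subset[1-\ell^{-\alpha},1]$ with $h\ge8/\ell$. For $|e|\ge1/2$, the mean of $t\mapsto e^{i\ell(1+t)e}$ over $I$ has modulus at most $1/2$. Since $\mathbb E_sZ_t(e)=m_s(e^{i\ell(1+t)e}-1)$, conditional Jensen gives $\mathcal E(I)\ge C^{-1}h$.

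Now take $n=\lfloor\ell^{1-\alpha}/32\rfloor$, and add the point $1-\ell^{-\alpha}$ to any net with at most $n$ intervals. Intervals shorter than $8/\ell$ cover at most half of $[1-\ell^{-\alpha},1]$. Hence $E_n(g_\ell)\ge C^{-1}\ell^{-\alpha/2}$. But (8.1) gives $E_n(g_\ell)\le C\ell^{\eta-\varrho(1-\alpha)}$, a contradiction as $\ell\to\infty$. ∎

## 9. Concluding remarks

1. We assume bounded terminal functions and non-degenerate noise. The results therefore do not contain those of [11], which allow any square integrable Lévy process as forward process, or the unbounded terminal functions of [9, 13]. Theorem 8.2 shows that the extension of [11] to SDEs needs some condition on the noise.
2. For quadratic generators we have proved an upper bound for the variation, with one date. A matching lower bound and an analogue of Theorem 6.1 are not proved here.
3. The borderline index $\alpha=1/2$ remains open, as do irregular functionals of the whole path.
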